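\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Dco}{D^{\mathrm{co}}}
\newcommand{\Dh}{\widehat{D}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem*{assA}{Standing Assumption (A)}
\newtheorem*{assB}{Assumption (B)}
\numberwithin{equation}{section}

\title{On completeness in sequential sampling of Brownian motion --\\
The Girshick--Mosteller--Savage problem for the normal family}
\author{Claude}
\date{Autonomous unpublished manuscript}

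\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a Brownian motion with unknown drift $\theta$, observed until the first time $\tau$ at which $(t,X_t)$ leaves an open set $D$, and let $\lambda$ be the law of $(\tau,X_\tau)$ for $\theta=0$. The sufficient statistic $(\tau,X_\tau)$ is complete if
\[
\int \exp\Big(\theta x-\frac{\theta^2t}{2}\Big) f(t,x)\,\lambda(dt,dx)=0,\qquad \theta\in\R,
\]
forces $f=0$, and boundedly complete if this is true for bounded $f$. For Bernoulli trials, the sampling plans with these properties were determined between 1946 and 1950. We solve the corresponding problem for the normal family. Bounded completeness holds if and only if, almost surely, sampling does not stop between two points at which it would continue. This requires no regularity of $D$ and includes discrete time. If $D$ is bounded on bounded time intervals, we also characterise completeness. For continuous boundaries, it holds if and only if they grow at most linearly. The proofs treat the question as the dual of an approximation problem in the method of images and rest on last passage times.
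\end{abstract}

\begin{center}\footnotesize
\begin{tabular}{l@{ : }p{9.5cm}}
{\itshape 2020 MSC} & 62L12, 62B05, 60G40, 60J65.\\
{\itshape Keywords} & sequential estimation, completeness, method of images, last passage time, duality, Brownian motion.
\end{tabular}
\end{center}

\section{Introduction}

When the size of a sample depends on the data, it is no longer clear that a parameter has only one unbiased estimator based on the sufficient statistic. This is the \emph{completeness problem} of sequential analysis. Let $X$ be a Brownian motion with $X_0=0$ and unknown drift $\theta\in\R$. Given an open set $D\subset(0,\infty)\times\R$, we observe $X$ up to
\[
\tau:=\inf\{t>0\colon (t,X_t)\notin D\}.
\]
The statistic $Z:=(\tau,X_\tau)$ is sufficient. If $\lambda$ is its law for $\theta=0$, then its law for general $\theta$ is $r_\theta\,d\lambda$, where
\[
r_\theta(t,x):=\exp\Big(\theta x-\frac{\theta^2t}{2}\Big).
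\]
The unbiased estimators of zero based on $Z$ are therefore the solutions $f$ of
\begin{equation}\label{eq:null}
\int r_\theta\, f\,d\lambda=0,\qquad \theta\in\R.
\end{equation}
For a fixed sample size, \eqref{eq:null} is a Laplace transform and $f=0$. In general, the pair $(\theta,\theta^2/2)$ only runs through a curve, and the answer depends on the shape of $D$. There are two questions:
\begin{itemize}
\item For which $D$ is $Z$ \emph{boundedly complete}, i.e., \eqref{eq:null} has no bounded solution $f\neq0$? In this case a decision rule based on $Z$ is determined by its power function, and Basu's theorem applies.
\item For which $D$ is $Z$ \emph{complete}, i.e., \eqref{eq:null} has no solution $f\ne0$ at all? In this case every estimable function of $\theta$ has exactly one unbiased estimator based on $Z$, and this estimator has uniformly minimal variance.
\end{itemize}
For Bernoulli trials, both questions were answered in \cite{GMS46,WOL46,SAV47,LS50}. For Brownian motion we know only of results for special boundaries, see Section \ref{sec:lit}.

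Our approach comes from the work of Christensen, Hallmann and Klein \cite{CHK24} on the inverse method of images. They pair the search for a mixture of the functions $r_\theta$ with a dual linear program over measures on the boundary. They solve the dual constraints by a last passage distribution, and they use analyticity to extend identities beyond the set where they are first obtained. Equation \eqref{eq:null} is a homogeneous version of their dual constraint, and we show that the same three tools decide when it has nontrivial solutions.

Let $\Dco$ arise from $D$ by replacing every section $D_t=\{x\colon(t,x)\in D\}$ by its convex hull, and let $\Dh$ be the interior of the closure of $\Dco$. For plans that terminate for all $\theta$, our main results are the following.
\begin{itemize}
\item $Z$ is boundedly complete if and only if $\lambda(\Dco)=0$ (Theorem \ref{thm:bounded}). There is no assumption on the regularity or growth of $D$. In particular, the theorem covers sequential sampling of independent normal observations.
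\item If $D$ is bounded on bounded time intervals, then $Z$ is complete if and only if $\lambda(\Dh)=0$ and $D\subset\{|x|\le C(1+t)\}$ for some $C$ (Theorem \ref{thm:complete}).
\end{itemize}

\subsection{Structure of the paper}

Section \ref{sec:plans} introduces sampling plans and the pair of dual programs. In Section \ref{sec:last} we develop the last passage argument. It is applied to bounded completeness in Section \ref{sec:bounded} and to completeness in Section \ref{sec:complete}. Section \ref{sec:examples} treats concrete plans, and Section \ref{sec:dim} extends a part of the results to several dimensions.

\subsection{Literature on the completeness problem}\label{sec:lit}

The problem goes back to Girshick, Mosteller and Savage \cite{GMS46}. They call a binomial plan \emph{simple} if, for every sample size, the continuation points form an interval. Their work, together with that of Wolfowitz \cite{WOL46} and Savage \cite{SAV47}, shows that a terminating binomial plan is boundedly complete if and only if it is simple. Lehmann and Stein \cite{LS50} gave a general necessary condition for completeness and solved the problem for binomial, Poisson and rectangular observations. For normal observations in discrete time, completeness fails for genuinely sequential plans, see \cite{LS50} and, for group sequential tests, \cite{LH99}. Sequential estimation for first entry plans, including plans for the Wiener process, is surveyed in \cite{LR72} and \cite[Chapter 12]{KLR73}.

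For Brownian motion, Ferebee \cite{FER83} constructed an unbiased estimator of the drift, and Liu and Hall \cite{LH98} treated minimum variance unbiased estimation for linear boundaries. Christensen, Fischer and Hallmann \cite{CFH23} proved that the Fredholm equations for a continuous one-sided boundary determine the first passage distribution. These are the closest results known to us. We are not aware of an earlier necessary and sufficient condition for Brownian plans. The null space of the Gaussian kernel is also studied in \cite{NN26}, in the context of location-scale mixtures.

Several ideas from analysis enter the proofs. Lemma \ref{lem:support} uses the argument behind Hardy's uncertainty principle \cite{HAR33}. Lemma \ref{lem:equilibrium} is a space-time form of Chung's description of equilibrium measures by last exits \cite{CHU73}. The absence of holes in the sections of a domain is also the condition in the Runge theorem for the heat equation \cite{JON75,DIA80}. That theorem concerns locally uniform approximation inside the domain, whereas completeness is a question about the boundary.

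\section{Sampling plans and the method of images}\label{sec:plans}

Closures and interiors of space-time sets are taken in $\HH:=(0,\infty)\times\R$, and $A_t$ denotes the section of $A\subset\HH$ at time $t$. Under $\P^\theta_z$, $z=(t,x)$, the coordinate process $X$ is a Brownian motion with drift $\theta$ started in $x$ at time $t$. We drop $\theta$ if $\theta=0$ and $z$ if $z=(0,0)$. The density of $N(0,t)$ is $p_t$.

\begin{defi}
A \emph{plan} is an open set $D\subset\HH$ that contains $(0,\eps)\times(-\eps,\eps)$ for some $\eps>0$ and all of whose points are accessible. Here $(t,x)$ is \emph{accessible} if there is a continuous path $\omega$ with $\omega(0)=0$, $\omega(t)=x$ and $(s,\omega(s))\in D$ for all $s\in(0,t]$.
\end{defi}

Accessibility is only a normalisation, since removing the inaccessible points leaves an open set with the same exit time.

\begin{assA}
$D$ is a plan and it terminates, i.e., $\P^\theta(\tau<\infty)=1$ for all $\theta\in\R$.
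\end{assA}

For a stopping time $\rho$ and $A\in\mathcal F_\rho$, Wald's likelihood ratio identity reads
\begin{equation}\label{eq:wald}
\P^\theta(A\cap\{\rho<\infty\})=\E\big[r_\theta(\rho,X_\rho);\,A\cap\{\rho<\infty\}\big].
\end{equation}
We call $h$ \emph{harmonic} if $h_t+\frac12h_{xx}=0$. The functions $r_\theta$ are harmonic. We use the following facts from parabolic potential theory, see \cite{DOO84}.
\begin{itemize}
\item The density $k(t,x)$ of $\P(\tau>t,X_t\in dx)$ has a version that is continuous and strictly positive on $D$.
\item For bounded measurable $\phi$, the function $z\mapsto\E_z[\phi(Z);\tau<\infty]$ is smooth and harmonic in $D$. After the substitution $x\mapsto x-\theta t$, this also gives continuity under $\P^\theta_z$.
\item A bounded sequence of harmonic functions has a subsequence converging locally uniformly to a harmonic function. A harmonic function on an open rectangle that attains its maximum is constant from that time on.
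\end{itemize}
For $z\in D$, let $\lambda_z$ be the law of $Z$ under $\P_z$.

\begin{lemma}\label{lem:basic}
For all $z\in D$ and $\theta\in\R$ we have $\lambda_z\ll\lambda$, $\P_z^\theta(\tau<\infty)=1$ and $\int r_\theta\,d\lambda_z=r_\theta(z)$.
\end{lemma}
\begin{proof}
Let $\lambda(N)=0$ and $h(z):=\lambda_z(N)$. By the Markov property,
\[
\int_{D_t} h(t,x)k(t,x)\,dx=\P(\tau>t,Z\in N)=0\qquad\text{for all }t>0.
\]
As $h\ge0$ is continuous and $k>0$, we get $h=0$ on $D$. The same argument with $h(z)=\P^\theta_z(\tau=\infty)$ and $r_\theta k$ in place of $k$ gives the second claim. The third follows from the second and \eqref{eq:wald} for the process started in $z$.
\end{proof}

\begin{defi}
A \emph{null function} is a Borel function $f$ with $\int r_\theta|f|\,d\lambda<\infty$ for all $\theta$ that satisfies \eqref{eq:null}. The plan is \emph{(boundedly) complete} if every (bounded) null function vanishes $\lambda$-a.e.
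\end{defi}

The time inversion $(t,x)\mapsto(1/t,x/t)$ turns $r_\theta$ into $\exp(-\theta^2/(2t)+\theta x/t)$, the kernel of the method of images in \cite{CHK24}. Given boundary data $\phi\in L^1(\lambda)$, the task of reproducing $\phi$ with finitely many signed images is
\begin{equation}\label{P}
\boxed{\begin{aligned}
&\text{minimise} && \int\Big|\phi-\int r_\theta\,\nu(d\theta)\Big|\,d\lambda\\
&\text{subject to} && \nu\text{ is a finitely supported signed measure on }\R.
\end{aligned}}\tag{$P$}
\end{equation}
Its dual is
\begin{equation}\label{D}
\boxed{\begin{aligned}
&\text{maximise} && \int\phi f\,d\lambda\\
&\text{subject to} && |f|\le1,\qquad \int r_\theta f\,d\lambda=0\quad\text{for all }\theta\in\R.
\end{aligned}}\tag{$D$}
\end{equation}

\begin{propo}\label{prop:duality}
The programs \eqref{P} and \eqref{D} have the same value. The plan is boundedly complete if and only if this value is $0$ for every $\phi\in L^1(\lambda)$.
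\end{propo}
\begin{proof}
The first claim is the Hahn--Banach formula for the distance from $\phi$ to the span of the $r_\theta$ in $L^1(\lambda)$. The feasible points of \eqref{D} are the null functions with $|f|\le1$, which gives the second claim.
\end{proof}

\section{A last passage approach to null functions}\label{sec:last}

For a null function $f$ and $t>0$, define the finite signed measure
\[
\mu_t(dx):=\E\big[f(Z);\ \tau\le t,\ X_t\in dx\big].
\]
By \eqref{eq:wald} and \eqref{eq:null},
\begin{equation}\label{eq:laplace}
\int e^{\theta x}\mu_t(dx)=e^{\theta^2t/2}\,\E^\theta[f(Z);\tau\le t]=-e^{\theta^2t/2}\,\E^\theta[f(Z);\tau>t].
\end{equation}
The last expression only involves paths that have not yet stopped. We use it to show that $\mu_t$ vanishes outside the plan. A last passage decomposition then carries this information back to the stopping points.

\subsection{Vanishing outside the plan}

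\begin{lemma}\label{lem:support}
Let $\mu$ be a finite signed measure on $\R$. Suppose that there are $M>0$ and $c\in\R$ such that
\[
\int e^{ax}\,|\mu|(dx)\le Me^{Ma^2}\qquad\text{and}\qquad\Big|\int e^{ax}\mu(dx)\Big|\le Me^{ca}\qquad\text{for all }a\ge0.
\]
Then $|\mu|((c,\infty))=0$.
\end{lemma}
\begin{proof}
After a translation and an increase of $M$, we may assume $c=0$. The function $F(\zeta):=\int e^{\zeta x}\mu(dx)$ is holomorphic for $\operatorname{Re}\zeta>0$ and continuous up to the imaginary axis. It satisfies $|F(a+iv)|\le Me^{Ma^2}$ and $|F(a)|\le M$.

For $\eps>0$, consider $F_\eps(\zeta):=e^{i\eps\zeta^2}F(\zeta)$ on the quadrant $a,v\ge0$. Since $|e^{i\eps\zeta^2}|=e^{-2\eps av}$, we have $|F_\eps|\le M$ on the real axis and wherever $2\eps v\ge Ma$. The remaining sector has opening less than $\pi/2$, and $|F_\eps(\zeta)|\le Me^{M|\zeta|^2}$ there. By the Phragm\'en--Lindel\"of principle, $|F_\eps|\le M$ on this sector as well. Letting $\eps\downarrow0$ and using $F(\bar\zeta)=\overline{F(\zeta)}$, we find $|F|\le M$ on the right half-plane.

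Let $\phi$ be smooth with compact support in $[\delta,\infty)$, $\delta>0$. Fourier inversion gives
\[
\int\phi\,d\mu=\frac1{2\pi}\int_\R F(a+iv)\int\phi(x)e^{-(a+iv)x}\,dx\,dv.
\]
After two integrations by parts, the inner integral is bounded by a constant times $e^{-\delta a}/(1+v^2)$ for $a\ge1$. Letting $a\to\infty$ yields $\int\phi\,d\mu=0$.
\end{proof}

\subsection{The last passage decomposition}

In \cite[Lemma 4.1]{CHK24}, a conditional probability at an interior point is written as an average over the last passage to the boundary. The next lemma applies this idea to $f(Z)$. By using only finitely many times at once, we avoid all regularity assumptions on the boundary.

\begin{lemma}\label{lem:last}
Let $f$ be a null function, let $S\subset(0,\infty)$ be countable, and let $G_s\subset\R\setminus D_s$, $s\in S$, be Borel sets. Assume that
\begin{enumerate}[(i)]
\item $|\mu_s|(G_s)=0$ for all $s\in S$,
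\item for every $t>0$, almost surely on $\{\tau<t\}$, there is $s\in S\cap(0,t)$ with $X_s\in G_s$.
\end{enumerate}
Then $f=0$ $\lambda$-a.e.
\end{lemma}
\begin{proof}
Fix $t>0$, $\theta\in\R$ and a finite set $S'\subset S\cap(0,t)$. Let $\sigma$ be the last $s\in S'$ with $X_s\in G_s$, if there is one. For $s\in S'$, put
\[
\psi_s(x):=\E_{(s,x)}\big[r_\theta(t,X_t);\ X_u\notin G_u\text{ for all }u\in S',\ u>s\big]\le r_\theta(s,x).
\]
Since $X_s\in G_s$ implies $\tau\le s$, the Markov property at time $s$ and (i) give
\[
\E\big[f(Z)\,r_\theta(t,X_t);\ \sigma=s\big]=\int_{G_s}\psi_s\,d\mu_s=0.
\]
Sum over $s\in S'$ and let $S'$ increase to $S\cap(0,t)$. By (ii), the event that $\sigma$ exists increases to $\{\tau<t\}$ up to a null set. Dominated convergence and optional stopping yield
\[
\int_{\{s<t\}}r_\theta(s,x)f(s,x)\,\lambda(ds,dx)=0\qquad\text{for all }t>0,\ \theta\in\R.
\]
So the finite signed measure $r_\theta f\,d\lambda$ has zero time marginal. Integrating $e^{\theta^2s/2}1_{\{s<t\}}$ against it, we obtain $\int_{\{s<t\}}e^{\theta x}f\,d\lambda=0$ for all $t$ and $\theta$. By uniqueness of Laplace transforms, $f\,d\lambda$ vanishes on all sets $(0,t)\times B$, and hence everywhere.
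\end{proof}

To verify (ii), we need to know that a path which touches the boundary also crosses it.

\begin{lemma}\label{lem:cross}
Let $U\subset\HH$ be an open set with convex sections and $\lambda(U)=0$. Then there is a countable set $S\subset(0,\infty)$ such that for every $t>0$, almost surely on $\{\tau<t\}$, we have $X_s\notin\overline{U_s}$ for some $s\in S\cap(0,t)$.
\end{lemma}
\begin{proof}
Let $S$ consist of the positive rationals and, for each open interval $J$ with rational endpoints, a countable dense subset of $\{s>0\colon J\cap U_s=\emptyset\}$. If a continuous path lies outside $\overline{U_s}$ at some time $s$, then it does so at times in $S$ arbitrarily close to $s$. For rationals $0<q<q'$, the set
\[
C:=\big\{y\in\R\colon y+X_s-X_q\in\overline{U_s}\text{ for all }s\in[q,q']\big\}
\]
is therefore unchanged if we restrict $s$ to $S$. It is a measurable closed convex set, independent of $X_q$. Since $X_q$ has a density, $X_q\notin\partial C$ almost surely.

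Suppose that $q<\tau<q'<t$. If $X_q$ is an interior point of $C$, then $X_\tau$ is an interior point of $\overline{U_\tau}$. As $U_\tau$ is open and convex, this means $Z\in U$, which has probability zero. Hence $X_q\notin C$ almost surely on this event, so $X_s\notin\overline{U_s}$ for some $s\in S\cap[q,q']$. A countable union over $q$ and $q'$ completes the proof.
\end{proof}

\section{On bounded completeness}\label{sec:bounded}

The set $\Dco=\{(t,x)\colon x\in\operatorname{conv}D_t\}$ is open and contains $D$.

\begin{defi}
The plan $D$ is \emph{simple} if $\lambda(\Dco)=0$.
\end{defi}

Thus $D$ is simple if and only if $\tau$ coincides almost surely with the exit time from a set whose sections are intervals. To construct null functions for the other plans, we need a second last passage identity. Write $Lv:=v_t-\frac12v_{xx}$ and, for compact $A\subset\HH$,
\[
h_A(t,x):=\P_{(t,x)}\big((s,X_s)\in A\text{ for some }s\ge t\big).
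\]

\begin{lemma}\label{lem:equilibrium}
Let $A\subset\HH$ be compact with $h_A(0,0)>0$, and let $v\in C_c^\infty(\HH)$ be strictly positive on $A$. Then $\int_\HH h_A\,Lv\,dz>0$.
\end{lemma}
\begin{proof}
Choose $T$ such that $v$ is supported in $(0,T)\times\R$, and let $Q:=\int\P_{(0,x)}\,dx$. Let $\sigma$ be the last time at which $(s,X_s)\in A$, with $\sigma:=0$ if there is none. Under $Q$, the process $(X_{T-s})_{0\le s\le T}$ is again a Brownian motion with Lebesgue initial measure, and $T-\sigma$ is a stopping time for it. We apply Dynkin's formula to $v(T-s,X_{T-s})$ between the times $T-\sigma$ and $T$. Since $v$ vanishes near time $0$, this gives
\[
\int v(\sigma,X_\sigma)\,dQ=\int\!\!\int_0^\sigma Lv(t,X_t)\,dt\,dQ=\int_\HH h_A\,Lv\,dz.
\]
The last step uses the Markov property of the original process at time $t$. On the left, the integrand is positive on $\{\sigma>0\}$ and zero otherwise. For every $\eps>0$, the measures $\P_{(0,x)}$ are mutually equivalent on events depending only on $(X_s)_{s\ge\eps}$. Hence $h_A(0,0)>0$ implies $Q(\sigma>0)>0$.
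\end{proof}

\begin{theo}\label{thm:bounded}
A plan is boundedly complete if and only if it is simple.
\end{theo}
\begin{proof}
Let $D$ be simple and let $f$ be a null function with $|f|\le1$. Then $|\mu_t|(dx)\le p_t(x)\,dx$, which gives the first bound in Lemma \ref{lem:support}. By \eqref{eq:laplace},
\[
\Big|\int e^{ax}\mu_t(dx)\Big|\le e^{a^2t/2}\,\P^a(X_t\in D_t)=\int_{D_t}e^{ax}p_t(x)\,dx.
\]
If $D_t\subset(-\infty,c]$, the right-hand side is at most $e^{ca}$ for $a\ge0$, so $\mu_t$ vanishes on $(c,\infty)$. The same holds after reflection. Thus $\mu_t$ vanishes on $G_t:=\R\setminus\overline{\Dco_t}$ for every $t>0$. Lemma \ref{lem:cross} with $U=\Dco$ and Lemma \ref{lem:last} show that $f=0$.

Conversely, let $\lambda(\Dco)>0$ and pick $(t_0,x_0)\in\Dco\cap\operatorname{supp}\lambda$. This point is not in $D$. So there are $x_1<x_0<x_2$ and $\delta>0$ such that the two squares
\[
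[t_0-\delta,t_0+\delta]\times[x_i-\delta,x_i+\delta],\qquad i=1,2,
\]
lie in $D$. Let $\beta$ be a smooth function supported in $[t_0-\delta,t_0+\delta]$ with $\beta(t_0)=1$ and $|\beta^{(n)}|\le M^{n+1}(n!)^{3/2}$ for some $M$ and all $n$. Such Gevrey cut-off functions exist. Tychonoff's series \cite{TYC35}
\[
w(t,x):=\sum_{n\ge0}\frac{2^n\beta^{(n)}(t)}{(2n)!}\,(x-x_0)^{2n}
\]
converges locally uniformly with all derivatives, and $Lw=0$. Take a smooth $\chi$ with $\chi=1$ on $[x_1,x_2]$ and support in $[x_1-\delta,x_2+\delta]$, and set $v(t,x):=\chi(x)w(t,x)$. Then $v\in C_c^\infty(\HH)$, $v(t_0,x_0)=1$, and $Lv$ is supported in the two squares.

The function $Lv/k$ is continuous with compact support in $D$. Hence
\[
Y:=\int_0^\tau\frac{Lv}{k}(t,X_t)\,dt
\]
is bounded, and there is a bounded $f$ with $f(Z)=\E[Y\,|\,Z]$. For nonnegative $\phi\in L^1(\lambda)$, the Markov property gives
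\begin{equation}\label{eq:sweep}
\int\phi f\,d\lambda=\E[Y\phi(Z)]=\int_D Lv(z)\Big(\int\phi\,d\lambda_z\Big)dz.
\end{equation}
For $\phi=r_\theta$, the right-hand side equals $\int r_\theta\,Lv\,dz$ by Lemma \ref{lem:basic}. This is zero by integration by parts, since $r_\theta$ is harmonic. So $f$ is a null function.

It remains to show that $f\ne0$. Let $B$ be a closed square centred at $(t_0,x_0)$ on which $v>0$, and put $A:=B\setminus D$. Then $h_A(0,0)\ge\lambda(A)>0$. The set $A$ cannot be visited before $\tau$, so the strong Markov property yields $\int h_A\,d\lambda_z=h_A(z)$ for $z\in D$. By \eqref{eq:sweep} and Lemma \ref{lem:equilibrium},
\[
\int h_Af\,d\lambda=\int_\HH h_A\,Lv\,dz>0.\qedhere
\]
\end{proof}

\begin{remark}
By Proposition \ref{prop:duality}, the theorem also answers an approximation question: all integrable boundary data can be approximated by finite signed sums of images if and only if the plan is simple.
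\end{remark}

\section{On completeness}\label{sec:complete}

For unbounded null functions, two further obstructions appear. One is local and comes from stopping sets that are too thin. The other comes from the growth of the plan. Set
\[
T:=\sup\{t\colon D_t\ne\emptyset\},\qquad K:=\overline{\Dco},\qquad \Dh:=\operatorname{int}K.
\]
By accessibility, $D_t\neq\emptyset$ for all $0<t<T$.

\begin{lemma}\label{lem:geometry}\hfill
\begin{enumerate}[(a)]
\item $K_t$ is an interval for $t<T$ and empty for $t>T$. The sections of $\Dh$ are convex.
\item Let $(t_n,x_n)$ be finitely or countably many points of $\Dco$ with distinct times that do not accumulate in $[0,T)$. Then there is a continuous $c\colon[0,T)\to\R$, vanishing near $0$, with $c(t_n)=x_n$ and $c(t)\in\Dco_t$ for $0<t<T$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $t<T$, $x_0\in D_t$ and $x\in K_t$. Choose $(s_n,y_n)\in\Dco$ converging to $(t,x)$. For large $n$ we have $x_0\in D_{s_n}$, so the segment from $x_0$ to $y_n$ lies in $\Dco_{s_n}$. Hence the segment from $x_0$ to $x$ lies in $K_t$. If two points of $\Dh$ have the same time coordinate, then $K$ contains small squares around both, and therefore the rectangle between them.

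(b) Locally, $c$ can be chosen constant, with the prescribed values near $0$ and near the $t_n$. Since the sections of $\Dco$ are convex, these choices can be glued with a partition of unity.
\end{proof}

By (b), $\Dco$ is itself a plan. If $D$ is simple, then $\Dco$ has the same exit time almost surely under every $\P^\theta$, and we may replace $D$ by $\Dco$.

\subsection{A sufficient condition}

\begin{propo}\label{prop:sufficient}
If $\lambda(\Dh)=0$ and $D\subset\{(t,x)\colon|x|\le C(1+t)\}$ for some $C>0$, then $D$ is complete.
\end{propo}
\begin{proof}
Let $f$ be a null function and $m:=\int|f|\,d\lambda$. The measure $\lambda$ is carried by $K$, and $|y|\le C(1+s)$ for $(s,y)\in K$. For $a\ge0$, this gives
\[
\int e^{ax}|\mu_t|(dx)\le m\,e^{aC(1+t)+a^2t/2}.
\]
If $a\ge2C$ and $(s,y)\in K$ with $s>t$, then
\[
e^{a^2t/2}r_a(s,y)\le\exp\Big(aC(1+s)-\frac{a^2(s-t)}2\Big)\le e^{aC(1+t)}.
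\]
So \eqref{eq:laplace} yields $|\int e^{ax}\mu_t(dx)|\le m\,e^{aC(1+t)}$ for $a\ge2C$. After enlarging the constant, this holds for all $a\ge0$. By Lemma \ref{lem:support} and its mirror image, $\mu_t$ has compact support.

On $G_t:=\R\setminus K_t$, the strong Markov property shows that $\mu_t$ has the density
\[
u(t,x)=\int_{\{s<t\}}p_{t-s}(x-y)f(s,y)\,\lambda(ds,dy).
\]
This density is real analytic in $x$. Indeed, for $x\in G_t$ choose $\delta>0$ such that $K$ misses $[t-\delta,t]\times[x-\delta,x+\delta]$. Then $p_{t-s}(\zeta-y)$ is holomorphic in the disc $|\zeta-x|<\delta/3$ and bounded there, uniformly in $(s,y)\in K$ with $s<t$. For $t\ne T$, every component of $G_t$ is unbounded by Lemma \ref{lem:geometry}. The identity theorem therefore gives $|\mu_t|(G_t)=0$.

We now check condition (ii) of Lemma \ref{lem:last}, with $S$ the set of positive rationals different from $T$. Since $K$ is closed, it suffices to show that, almost surely on $\{\tau<t\}$, the path leaves $K$ before time $t$. Lemma \ref{lem:cross} with $U=\Dh$ provides $s<t$ with $X_s\notin\overline{\Dh_s}$.

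If $s\ge T$, the path is outside $K$ at all times in $(s,t)$. If $s<T$, pick $x_0\in D_s$ and assume by symmetry that $X_s>\sup\Dh_s$. Choose $y$ with $\sup\Dh_s<y<X_s$. As $(s,y)$ is not an interior point of $K$, there are $(s_n,y_n)\notin K$ converging to $(s,y)$. For large $n$ we have $s_n<\min(t,T)$, $x_0\in K_{s_n}$ and $x_0<y_n<X_{s_n}$. Since $K_{s_n}$ is an interval, $X_{s_n}\notin K_{s_n}$. Thus Lemma \ref{lem:last} applies and $f=0$.
\end{proof}

\subsection{Necessity of the two conditions}

For the local obstruction we argue by duality, as is done for dominating sets of bounded analytic functions in \cite{BSZ60}.

\begin{propo}\label{prop:thin}
If $\lambda(\Dh)>0$, then $D$ is not complete.
\end{propo}
\begin{proof}
By Theorem \ref{thm:bounded} we may assume that $D$ is simple, and then that $D=\Dco$. Choose an open rectangle $B=(t_1,t_2)\times(x_1,x_2)$ with compact closure in $\Dh$ and $t'\in(t_1,t_2)$ such that $\lambda(B\cap\{t\le t'\})>0$. The set $U:=B\cap D$ is open and dense in $B$.

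Let $\mathcal H\subset L^\infty(U)$ consist of the restrictions of the bounded harmonic functions on $B$. Since $U$ is dense, restriction preserves the supremum norm. By locally uniform compactness, the unit ball of $\mathcal H$ is weak-$*$ sequentially closed. As $L^1(U)$ is separable, the Krein--\v{S}mulian theorem shows that $\mathcal H$ is weak-$*$ closed.

We claim that $h(z):=\P_z(\tau\le t')$ does not belong to $\mathcal H$. Suppose that a harmonic function $H$ on $B$ agrees with $h$ on $U$. By density, $0\le H\le1$ on $B$, and $H=0$ for $t>t'$. The martingale $\P(\tau\le t'\,|\,\mathcal F_t)$ is continuous. It equals $h(t,X_t)$ for $t<\tau$ and $1_{\{\tau\le t'\}}$ for $t=\tau$. Hence $H(Z)=1$ almost surely on the event $\{Z\in B,\ \tau\le t'\}$, which has positive probability. So $H$ attains its maximum $1$ in $B$ and equals $1$ from that time on, a contradiction.

By the Hahn--Banach theorem there is $g\in L^1(U)$ that annihilates $\mathcal H$ and satisfies $\int_Ugh\,dz\ne0$. Define
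\[
\eta:=\int_U g(z)\,\lambda_z\,dz.
\]
By Lemma \ref{lem:basic}, $\eta\ll\lambda$ and $\int r_\theta\,d|\eta|\le\int_U|g|\,r_\theta\,dz<\infty$. Moreover, $\int r_\theta\,d\eta=\int_Ug\,r_\theta\,dz=0$, because $r_\theta\in\mathcal H$. Thus $d\eta/d\lambda$ is a null function. It is not zero, since $\eta(\{t\le t'\})=\int_Ugh\,dz$.
\end{proof}

For the growth condition we restrict the class of plans.

\begin{assB}
The set $D\cap\{t\le n\}$ is bounded for every $n\in\mathbb N$.
\end{assB}

The next proof follows the idea behind the necessary condition of Lehmann and Stein \cite{LS50}. If sampling can be prolonged so that it still ends on the same boundary, then completeness fails.

\begin{propo}\label{prop:growth}
Let Assumption (B) hold. If $|x|/(1+t)$ is unbounded on $D$, then $D$ is not complete.
\end{propo}
\begin{proof}
Again we may assume $D=\Dco$. By Assumption (B) and symmetry, there are points $(t_n,x_n)\in D$ with $t_n\uparrow\infty$ and $x_n/t_n\to\infty$. Let $c$ be a curve through these points as in Lemma \ref{lem:geometry}(b). Define
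\[
\rho:=\inf\{t\ge\tau\colon X_t\le c(t)\},\qquad \tau':=\inf\{t\ge\rho\colon(t,X_t)\notin D\}.
\]
Under every $\P^\theta$ we have $X_{t_n}<c(t_n)$ for large $n$, so $\rho<\infty$. If $X_\tau<c(\tau)$, then $\tau'=\tau$. If $X_\tau>c(\tau)$, then $(\rho,X_\rho)\in D$ and $\tau'>\tau$. By the strong Markov property and Lemma \ref{lem:basic}, $\tau'$ is finite under every $\P^\theta$, and the law $\lambda'$ of $(\tau',X_{\tau'})$ under $\P$ satisfies $\lambda'\ll\lambda$. By \eqref{eq:wald},
\[
\int r_\theta\,d\lambda'=1=\int r_\theta\,d\lambda,\qquad\theta\in\R.
\]
Hence $d\lambda'/d\lambda-1$ is a null function.

To see that $\lambda'\ne\lambda$, it suffices to show $\P(X_\tau>c(\tau))>0$, for then $\E e^{-\tau'}<\E e^{-\tau}$. Choose a continuous path $\omega\ge c$ on $[0,1]$ with $\omega(0)=0$ and $\omega(1)>\sup D_1$. For small $\delta>0$ we have $\omega(1)-\delta>\sup D_1$ and $[c(t)-\delta,c(t)]\subset D_t$ for all $t\in(0,1]$. With positive probability, $X$ stays within distance $\delta$ of $\omega$ on $[0,1]$. On this event $\tau\le1$ and $X_\tau>c(\tau)$.
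\end{proof}

Propositions \ref{prop:sufficient}, \ref{prop:thin} and \ref{prop:growth} together give the second main result.

\begin{theo}\label{thm:complete}
Let Assumption (B) hold. Then $D$ is complete if and only if both of the following conditions are met:
\begin{enumerate}[(i)]
\item $\lambda(\Dh)=0$,
\item $D\subset\{(t,x)\colon|x|\le C(1+t)\}$ for some $C>0$.
\end{enumerate}
\end{theo}

\begin{remark}
Without Assumption (B), condition (i) remains necessary. Condition (ii) does not, as the plan with a fixed sample size shows. We do not give a criterion for completeness in this case. Theorem \ref{thm:bounded} has no such restriction.
\end{remark}

\section{Application to concrete plans}\label{sec:examples}

\begin{coro}\label{cor:continuous}
Let $T\in(0,\infty]$ and let $b_1<b_2$ be continuous functions on $[0,T)$ with $b_1(0)<0<b_2(0)$. Suppose that the plan
\[
D=\{(t,x)\colon0<t<T,\ b_1(t)<x<b_2(t)\}
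\]
terminates. Then it is boundedly complete. If $b_1$ and $b_2$ are bounded on bounded sets, then it is complete if and only if $|b_1(t)|+|b_2(t)|\le C(1+t)$ on $[0,T)$ for some $C$.
\end{coro}
\begin{proof}
Here $D=\Dco=\Dh$, so Theorems \ref{thm:bounded} and \ref{thm:complete} apply directly.
\end{proof}

In particular, for every truncated test with bounded continuous boundaries $b_1<b_2$, an unbiased estimator of the drift based on $Z$ is unique and has uniformly minimal variance. Table \ref{tab} lists some plans. The fifth one terminates because $\P^\theta(|X_{n\pi}|<1)\to0$. It shows that completeness can fail for an interval plan with analytic boundaries.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}
\hline
Continuation region & boundedly complete & complete\\
\hline
$-a<x<b$ (Wald's test), truncated or not & yes & yes\\
$|x|<a(1-t/T)$, $t<T$ (triangular test) & yes & yes\\
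$|x|<a\sqrt{1+t}$, truncated or not & yes & yes\\
$(0,2)\times(-2,2)$ without $\{t=1,\ |x|\ge1\}$ & yes & no\\
$|x|<1+t^2\sin^2t$ & yes & no\\
$(0,2)\times(-2,2)$ without the wedge $\{|x|\le t-1\}$ & no & no\\
\hline
\end{tabular}
\caption{Completeness of some plans, where $a,b>0$.}\label{tab}
\end{table}

Discrete time is the special case in which stopping is allowed only at the integers.

\begin{coro}\label{cor:discrete}
Let $S_n$ be the partial sums of independent $N(\theta,1)$ observations, let $C_n\subset\R$ be open, and let $N:=\inf\{n\ge1\colon S_n\notin C_n\}$ be finite almost surely for all $\theta$. Then $(N,S_N)$ is boundedly complete if and only if every $C_n$ preceding the first empty one coincides with its convex hull up to a Lebesgue null set. It is complete if and only if $N$ is almost surely constant.
\end{coro}
\begin{proof}
Let $D$ be the accessible part of the complement of $\bigcup_n\{n\}\times(\R\setminus C_n)$ in $\HH$. As long as $C_1,\dots,C_{n-1}$ are nonempty, $S_n$ has a strictly positive density on $\{N\ge n\}$. So the first claim is Theorem \ref{thm:bounded}. Moreover, $\Dh=(0,T)\times\R$, and $\lambda(\Dh)>0$ unless $N$ is constant. The second claim follows from Proposition \ref{prop:thin} and the uniqueness of Laplace transforms.
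\end{proof}

The second statement recovers the known incompleteness in discrete time. The first shows that Wald's test and all group sequential tests with open continuation intervals are nevertheless boundedly complete.

\begin{remark}
Savage's criterion does not extend to all exponential families, so the Gaussian bound in Lemma \ref{lem:support} matters. For Poisson observations with mean $m$, stop at $n=1$ if $S_1\ge1$, and otherwise at $n=2$. The continuation sets are intervals. Put $f(1,j)=(-1)^j$ and $f(2,j)=1_{\{j\ge1\}}$. Then $f$ is bounded and not zero, but its expectation is $e^{-m}(e^{-m}-1)+e^{-m}(1-e^{-m})=0$ for all $m$.
\end{remark}

\section{Extension to several dimensions}\label{sec:dim}

We close with a Brownian motion in $\R^d$ with unknown drift $\theta\in\R^d$. Plans and Assumption (A) are defined as before, with $r_\theta(t,x)=\exp(\theta\cdot x-|\theta|^2t/2)$ and $L=\partial_t-\frac12\Delta$. Lemmas \ref{lem:basic}, \ref{lem:last}, \ref{lem:cross} and \ref{lem:equilibrium} hold with the same proofs. In Lemma \ref{lem:cross}, one uses balls in place of intervals and the fact that the boundary of a convex set is a Lebesgue null set.

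\begin{propo}\hfill
\begin{enumerate}[(a)]
\item If all sections $D_t$ are convex, then $D$ is boundedly complete.
\item If there is $(t_0,x_0)\in\operatorname{supp}\lambda$ such that $x_0$ lies in a bounded component of $\R^d\setminus D_{t_0}$, then $D$ is not boundedly complete.
\end{enumerate}
\end{propo}
\begin{proof}
(a) Let $f$ be a null function with $|f|\le1$, and let $D_t\subset\{x\cdot e\le c\}$ for a unit vector $e$. For $\xi\perp e$, let $\nu$ be the image of $e^{\xi\cdot x}\mu_t(dx)$ under $x\mapsto x\cdot e$. As in Theorem \ref{thm:bounded}, for $a\ge0$,
\[
\int e^{ay}|\nu|(dy)\le e^{(a^2+|\xi|^2)t/2},\qquad\Big|\int e^{ay}\nu(dy)\Big|\le e^{ca+|\xi|^2t/2}.
\]
By Lemma \ref{lem:support}, $\nu$ vanishes on $(c,\infty)$. As $\xi$ is arbitrary, uniqueness of Laplace transforms shows that $\mu_t$ vanishes on $\{x\cdot e>c\}$. The complement of $\overline{D_t}$ is a countable union of such half-spaces, so Lemmas \ref{lem:cross} and \ref{lem:last} give $f=0$.

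(b) A bounded component of a closed subset of $\R^d$ is contained in a compact, relatively open subset of it. Hence there is $\chi\in C_c^\infty(\R^d)$ with $\chi=1$ near $x_0$ such that $\nabla\chi$ is supported in $D_{t_0}$, and so in $D_t$ for all $t$ close to $t_0$. Let $w$ be Tychonoff's solution in the first space coordinate, with sufficiently small $\delta$. The second part of the proof of Theorem \ref{thm:bounded} now applies to $v=\chi w$.
\end{proof}

For $d\ge2$, these two statements leave open the plans whose sections have no holes but are not convex.

\end{document}
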